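\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\bord{\partial}
\let\bydef\emph
\def\rr{\mathbf{R}}
\def\zz{\mathbf{Z}}
\def\nn{\mathbf{N}}
\def\pp{\mathbf{P}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calL{\mathcal{L}}
\def\calP{\mathcal{P}}
\def\calV{\mathcal{V}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{slem}[theo]{Sublemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newenvironment{rems}{\bigskip\emph{Remarks.}\begin{itemize}}{\end{itemize}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The homeomorphism problem for periodic one-ended $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Maillot introduced the class of open 3-manifolds built from one compact manifold and infinitely many copies of one compact cobordism, and suggested that its homeomorphism problem might be decidable. We prove that it is.
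\end{abstract}

\section{Introduction}

Let $F$ be a closed, connected, orientable surface. Let $X$ be a compact, connected, orientable 3-manifold bounded by $F$, and $Y$ a compact, connected, orientable cobordism from $F$ to itself. Then
$$M=X\cup Y\cup Y\cup Y\cup\cdots$$
is a one-ended open 3-manifold described by finite data, namely triangulations of $X$ and $Y$ and simplicial gluing maps. These manifolds form the class $\calC$ of S.~Maillot~\cite{maillot:toric}. He put it forward as a first testing ground for the classification of open 3-manifolds, and suggested that its homeomorphism problem might be decidable.

The class contains the Whitehead manifold, a manifold with no prime decomposition, finite or infinite~\cite{maillot:examples}, and an irreducible manifold with no locally finite toric decomposition~\cite{maillot:toric}. Thus the two decompositions on which the solution for compact manifolds rests~\cite{matveev,kuperberg} are both unavailable. In dimension~2 the problem was solved in~\cite{maillot:surfaces}, using the classification of open surfaces. In dimension~3 we know of no earlier algorithm, even for the contractible members of $\calC$. We solve the problem for the whole class.

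\begin{theo}\label{thm:main}
There is an algorithm which takes as input presentations of two manifolds in $\calC$ and decides whether they are homeomorphic.
\end{theo}

\begin{rems}
\item The manifolds may be reducible or toroidal, the copies of $F$ may be compressible, and the two presentations may have different genera.
\item In particular, one can recognize $\rr^3$ and the Whitehead manifold within $\calC$.
\item The algorithm uses exhaustive searches which are proved to terminate. We obtain no bound on its running time.
\end{rems}

Even when two presentations have the same $Y$, one has to compare $X\cup Y^n$ with $X'\cup Y^m$ for infinitely many pairs $(n,m)$. Most of the paper is devoted to this \bydef{orbit problem}. Here is the simplest case of Theorem~\ref{thm:orbit}.

\begin{theo}\label{thm:orbitone}
Given $X$, $X'$ and $Y$ as above, one can decide whether there exist $n,m$ such that $X\cup Y^n$ and $X'\cup Y^m$ are homeomorphic relative to the boundary.
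\end{theo}

The main difficulty is that $X\cup Y^n$ may have compressible boundary for every $n$, with disks of exponentially growing size, as in the Whitehead manifold. We show that this behavior is periodic: if no essential annulus runs through $Y$, then one fixed curve of $F$ bounds a disk for all $n$ in an arithmetic progression (Theorem~\ref{thm:periodic}). Compressing this curve replaces $F$ by a simpler surface. When no such compression is left, we conclude by a pumping argument, and by an argument with nilpotent quotients for the part of $Y$ which is a product.

The proof of periodicity starts from Lackenby's theorem~\cite{lackenby} that a simple manifold has finitely many exceptional curves for the attachment of handlebodies, and Lemma~\ref{lem:short} adapts his method to manifolds containing annuli and tori. Related results are in~\cite{sw,mstw}. For a surface homeomorphism instead of a cobordism, periodic compressions are studied in~\cite{cassonlong,bjm,agolren}. Bounds on annuli crossing many copies of a surface which is not a fiber go back to~\cite{cooperlong,li}. Characteristic submanifolds for ends with incompressible cross-sections of bounded genus were studied by Cremaschi~\cite{cremaschi}.

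The paper is organized as follows. In Section~\ref{sec:cob} we split a self-cobordism into commuting factors and prove a rigidity property for them. Section~\ref{sec:mer} deals with compressing disks, and Section~\ref{sec:orbit} solves the orbit problem. In Section~\ref{sec:homeo} we reduce Theorem~\ref{thm:main} to finitely many orbit problems.

\section{Cobordisms and their standard form}\label{sec:cob}

\subsection{Conventions}

We work in the PL category. Manifolds are oriented and homeomorphisms of 3-manifolds preserve orientation. From now on nothing is assumed connected, and statements about fundamental groups are meant componentwise. A quantity is \bydef{bounded} if it is at most a number computable from the input.

A \bydef{filling} of a compact surface $F$ is a compact 3-manifold $X$ with an embedding $F\subset\bord X$. The rest of $\bord X$ is \bydef{free}. A \bydef{meridian} is a simple closed curve of $F$ bounding a disk in $X$. If $\bord S=\bord F$, a \bydef{cobordism} $U:S\to F$ is a compact 3-manifold whose boundary is identified with $-S\cup(\bord F\times I)\cup F$. We call $S$ and $F$ its \bydef{ends}, and the annuli $\bord F\times I$ \bydef{vertical}. Homeomorphisms of fillings must fix $F$, and those of cobordisms must fix the whole boundary.

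Gluing is written as a product, from left to right. Mapping classes are regarded as cobordisms. A cobordism from a subsurface $F_1\subset F$ can be glued to a filling of $F$, and we then call $F_1$ its \bydef{support}. Cobordisms with disjoint supports commute. We add or remove boundary collars of supports without comment.

The following convention takes care of connected sums. Let $\pp$ be the multiplicative free abelian group on the closed prime 3-manifolds, and $\sigma$ the generator $S^1\times S^2$. Its elements are called \bydef{scalars}. Given $U$, let $\hat U$ be the disjoint union of its prime summands with nonempty boundary. Let $p(U)$ be the product of its closed prime summands and of $\sigma^{|\hat U|-|U|}$, where $|\cdot|$ counts components. We write $U=U'$ if $\hat U\cong\hat U'$ and $p(U)=p(U')$, and we allow formal multiplication by scalars, so that $U=p(U)\hat U$. Cutting along a sphere and capping off divides by $\sigma$, so equality is compatible with gluing. Between connected manifolds, and between irreducible ones, equality means homeomorphism.

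For a simple closed curve $\gamma\subset F$, let $K_\gamma$ be $\sigma^{-1}$ times the cobordism which attaches a 2-handle along $\gamma$. Let $H_\gamma$ be the reverse cobordism, a 1-handle, without scalar. Then
$$H_\gamma K_\gamma=1,\qquad\text{and}\qquad XK_\gamma H_\gamma=X\ \text{ if $\gamma$ is a meridian of $X$.}$$

The \bydef{complexity} of $F$ is the triple formed by $\chi_-(F)$, the number of tori, and the number of annuli in $F$, ordered lexicographically. Here $\chi_-$ is the sum of $\max(0,-\chi)$ over the components. Surgery along a curve does not raise complexity, and lowers it if the curve is \bydef{essential}, i.e.~not null-homotopic.

We use the following standard results.

\paragraph{(T1)} Prime decompositions, compressing disks, characteristic compression bodies~\cite{bonahon} and characteristic submanifolds are computable~\cite{jt,matveev}. Equality of fillings is decidable. Indeed, after splitting along spheres and removing the characteristic compression body of the free boundary, this is~\cite{kuperberg} for closed components and~\cite[Theorem~6.1.6]{matveev} for the others. The parametrization and the orientation are encoded in a boundary pattern, cf.~\cite[\S1.3]{baroni}.

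\paragraph{(T2)} If $V$ is compact and irreducible and $T\subset\bord V$ is incompressible, then $(V,T)$ has a characteristic pair, unique up to isotopy~\cite{js,johannson}. Suppose that the rest of $\bord V$ consists of incompressible annuli and tori. Then there is a unique minimal system of tori, and of annuli with boundary in $T$, which cuts $V$ into $I$-bundles, Seifert pieces, and hyperbolic pieces. We call it the \bydef{JSJ system}. The hyperbolic pieces have finite volume and geodesic boundary along the nontoral part of $T$. There are finitely many homeomorphisms between two of them up to isotopy, and these can be listed, by~\cite{kuperberg} applied to the doubles.

\paragraph{(T3)} A hyperbolic manifold of finite volume contains finitely many isotopy classes of essential surfaces of given Euler characteristic, and they can be listed (\cite{jo}, \cite[\S6.3]{matveev}). A compact irreducible manifold contains a bounded number of disjoint, pairwise nonparallel incompressible surfaces whose boundary curves are cores of given annuli (Haken finiteness).

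\paragraph{(T4)} Incompressible surfaces are put in minimal position by isotopies across product regions, and properly homotopic ones are isotopic~\cite{waldhausen}. If two surfaces both meet a third one minimally, these isotopies can be chosen to preserve the third.

\subsection{The standard form}\label{sub:standard}

Let $Y$ be a cobordism from $F$ to itself. Its \bydef{closure} $N$ is obtained by identifying the two ends, and $F$ is dual to a class $\xi\in H^1(N;\zz)$. A \bydef{section} is a surface dual to $\xi$ with boundary $\bord F$. Cutting $N$ along another section gives another self-cobordism $Y'$. By looking at the lifts of both sections to the infinite cyclic cover, we find $q\ge1$ and cobordisms $U,V$ with
\begin{equation}\label{eq:shift}
Y^q=UV,\qquad Y'^q=VU.
\end{equation}
Replacing $Y$ by a power replaces $N$ by a finite cyclic cover. We now use these two operations to factor $Y$. Every step is algorithmic.

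First choose a section which misses a sphere system splitting $N$ into irreducible manifolds. Up to a scalar factor, we may then assume that each component of $N$ is irreducible and that $\xi$ is nonzero on it. Passing to a power when necessary, we assume that $\xi$ is zero or primitive on each connected submanifold considered below. A torus is \bydef{long} if $\xi$ is nonzero on it, and \bydef{short} otherwise. A submanifold is \bydef{fibered} if $\xi$ restricts to the class of a fibration over the circle.

The nonfibered components of $N$ have incompressible boundary; cut them along their JSJ tori. A nonfibered piece on which $\xi\ne0$ is either hyperbolic, or Seifert with $\xi$ vanishing on the Seifert fibers. In the second case we call it \bydef{flexible}. We call \bydef{cores} the following submanifolds:
\begin{itemize}
\item the components of the manifold obtained by gluing, along short tori only, the pieces which are neither fibered nor flexible;
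\item a thickening of each short JSJ torus with flexible pieces on both sides;
\item a fibered neighborhood of each singular fiber of a flexible piece.
\end{itemize}

Outside the cores, a flexible piece is a circle bundle. Call \bydef{holes} the boundary circles of its base which lie under short tori. If it has no long boundary torus, cut it along the torus over a two-sided simple curve on which $\xi=1$; there is one after passing to a power. Then cut it along further long tori, which are parallel to a long boundary torus once the holes are filled, so that each hole lies in its own pair of pants. The remainder is a connected circle bundle with long boundary tori only.

Now cut $N$ along all these long tori and the long JSJ tori. We get parts of four kinds. In each we choose a section meeting each long torus in one curve.
\begin{itemize}
\item A fibered part gives a mapping class.
\item A nonfibered remainder has a section made of vertical annuli, with connected complement. Indeed, in the base, closed components of a dual 1-manifold can be banded to its arcs. The resulting cobordism is called a \bydef{bundle}.
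\item A core $L$ on which $\xi=0$ comes with one copy of $(\text{pants})\times S^1$ on each boundary torus. We take one vertical annulus in each copy. The resulting cobordism is called a \bydef{particle}.
\item A core $L$ on which $\xi\neq0$ comes with one such copy on each short boundary torus. We take one vertical annulus in each copy, together with a section of $L$. The latter consists of JSJ tori of $L$, and of incompressible surfaces in the hyperbolic pieces where $\xi\ne0$, missing the short tori. We discard unions of closed components which vanish in $H_2(L,\bord L)$. The resulting cobordism is called \bydef{rigid}.
\end{itemize}
After spinning about the long tori, these surfaces fit together into a section of $N$. Call bundles, particles and rigid cobordisms \bydef{elementary}. They are irreducible, their ends are incompressible, and each of their components meets both ends. We have proved:

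\begin{prop}\label{prop:standard}
After passing to a power and changing the section, we can write $Y=p\,\phi\,Y_1\cdots Y_k$, where $p$ is a scalar, $\phi$ is a mapping class, the $Y_i$ are elementary, and the supports are disjoint.
\end{prop}

\subsection{Strips}

Let $Y$ be rigid, with core $L$. Its \bydef{strip} is the infinite cyclic cover $R$ of $L$. Let $t$ generate the deck group, and let $F_n=t^nF_0$ be the lifts of the section of $L$. The region between $F_a$ and $F_b$ is the \bydef{slab} $R_{[a,b]}$. The JSJ tori of $L$ lift to tori, which cut $R$ into compact pieces and finitely many $t$-invariant pieces, called \bydef{hyperbolic strips}. The boundary of a hyperbolic strip $P$ consists of tori and of open annuli, its \bydef{sides}.

In each hyperbolic piece of $L$, surger the section along annuli joining a nonperipheral curve to a long boundary torus, for as long as possible. Let $G_n$ be the lifts of the resulting surface. They are incompressible, lie at bounded distance from the $F_n$, and separate the ends of $R$. By the annulus theorem, a loop of $G_n\cap P$ which is homotopic in $P$ into a side is peripheral in $G_n$. When working in $P$ we write $F_n,G_n$ for their intersections with $P$.

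\begin{lem}\label{lem:depth}
For each hyperbolic strip $P$ one can compute $c$ with the following properties.
\begin{enumerate}
\item A loop of $G_0$ which is homotopic in $P$ into some $G_n$ with $|n|\ge c$ is peripheral in $G_0$.
\item A system of disjoint incompressible tori and annuli in $P_{[a,b]}$, with boundary in $F_a\cup F_b$, can be isotoped so as to meet $P_{[a+c,b-c]}$ only in parallel copies of boundary tori and of sides. There is one copy of a side for each annulus joining $F_a$ to $F_b$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $P/t$ is not fibered, each component of $G_0$ is geometrically finite~\cite{bonahon:bouts,canary}. Hence the thick parts of all closed geodesics homotopic into $G_0$ lie in one compact subset of $P$, and only finitely many boundary tori contain a nontrivial loop homotopic into $G_0$. A large power of $t$ moves this compact set and these tori off themselves. This proves~(i) for large $c$. Whether a given $c$ works can be read from the characteristic pair of the region between $G_0$ and $G_c$.

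For~(ii), recall that $(P,\bord P)$ contains no essential torus or annulus. So the tori are boundary-parallel. Put the annuli in minimal position with the $G_n$. By~(i), they meet those $G_n$ which are far from $F_a\cup F_b$ in peripheral curves only. Between such surfaces they can therefore be pushed into collars of the sides, where they can be straightened. This proves~(ii), for a larger $c$.
\end{proof}

Suppose that a long slab of $P$ lies in a compact manifold as in~(T2), with incompressible frontier, and with its sides and boundary tori in the boundary. By~(ii), the middle of the slab lies, up to collars, in a single JSJ piece. This piece contains surfaces $G_n,G_{n+c}$ of negative Euler characteristic which share only peripheral loops, so it is hyperbolic.

\begin{defi}
A cobordism $U:S\to F$ is \bydef{windowless} if it is irreducible, its ends are incompressible, $F$ has no disk or sphere component, and every nontrivial subgroup of $\pi_1U$ which is conjugate into both ends is conjugate into a component of $\bord F$.
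\end{defi}

\begin{lem}\label{lem:windowless}
\begin{enumerate}
\item Cut the closure of a rigid cobordism along any incompressible section without spheres. All large powers of the resulting cobordism are windowless.
\item If $Y$ is elementary, then $Y^n$ has incompressible boundary for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A large power contains a large power of the standard cobordism. Let $H\neq1$ be conjugate into both ends. In the universal cover, $H$ stabilizes a lift of each end. So it stabilizes every lift of a JSJ torus, of a component of some $G_n$, or of an annulus of the standard section which separates these two lifts. There are at most four such lifts of tori, because the JSJ splitting is acylindrical~\cite{wz}. Hence $H$ stabilizes either a lift of an annulus, or lifts of two distant surfaces $G_n,G_m$ inside one lift of a hyperbolic strip. In both cases $H$ is conjugate into $\bord F$, by Lemma~\ref{lem:depth}(i) in the second.

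(ii) This is clear for bundles and particles, and for the boundary tori of $Y^n$ which contain annular components of $F$. Let $Y$ be rigid, and write $Y^n$ as a product of two windowless powers. Choose a compressing disk whose boundary crosses the vertical annuli in the least number $2m$ of arcs. Then $m\geq1$. After removing circles, the middle copy of $F$ cuts the disk along $m$ arcs, which are essential in $F$ by minimality. The resulting $m+1$ disks have $4m$ vertical arcs in all, so one of them has exactly two. Together with the adjacent vertical annuli, it yields a noncyclic subgroup conjugate into both ends of a windowless power. This is a contradiction.
\end{proof}

\subsection{Rigidity of strips}

\begin{lem}\label{lem:two}
Let $V$ be irreducible, and let $A\subset\bord V$ be a union of incompressible annuli such that no essential annulus has its boundary in $A$. Suppose that $V$ contains slabs of hyperbolic strips $P$ and $P'$, with incompressible frontiers, with sides in $A$ and boundary tori in $\bord V$. Put in minimal position those surfaces $G_n$ and $G'_m$ which are at least $c$ levels inside their slabs. Then each surface of either family meets boundedly many surfaces of the other.
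\end{lem}

\begin{proof}
The surfaces meet in essential circles. Suppose that such a circle is peripheral in $G'_m$. Then it is homotopic into $A$. The homotopy either stays in the slab of $P$ or crosses $c$ levels of it, so the circle is peripheral in $G_n$ too. By the hypothesis on $A$, the two collars it bounds cut off a product region with $A$, contrary to minimality. So the circles are nonperipheral in both families.

If $|m-m'|\ge c$, an annulus from $G'_m$ to $G'_{m'}$ crosses $c$ levels of $P'$. By Lemma~\ref{lem:depth}(i), no circle of $G_n\cap G'_m$ is parallel in $G_n$ to a circle of $G_n\cap G'_{m'}$. Since $G_n$ carries boundedly many disjoint nonparallel curves, it meets boundedly many $G'_m$. The other half is symmetric.
\end{proof}

Let $R,R'$ be strips. An embedding of a slab of $R$ into $R'$ is \bydef{faithful} if its frontier is incompressible, and it sends sides into sides, boundary tori onto boundary tori, JSJ tori onto JSJ tori, and pieces into pieces.

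\begin{prop}\label{prop:rigid}
One can compute $r$ and a finite set $\calL$ of embeddings $F_0\to R'$ such that, for every faithful embedding $j:R_{[-r,r]}\to R'$, the restriction $j|F_0$ is isotopic to a translate of a member of $\calL$.
\end{prop}

\begin{proof}
Choose $k\geq1$ such that $F_0$ lies in one component of $R_{[-k,k]}$. Let $P\subset R$ be a hyperbolic strip. Choose $l$ so large that one component $P^*$ of the region between $G_{-l}$ and $G_l$ contains $P_{[-k,k]}$ in a hyperbolic JSJ piece, up to collars.

Take $r$ much larger than $l$. By Haken finiteness, the piece of $R'$ containing $j(P^*)$ is not compact, so it is a hyperbolic strip $P'$. By Lemma~\ref{lem:two}, after an isotopy the frontier of $j(P^*)$ meets boundedly many $G'_m$. By Haken finiteness in $P^*$, boundedly many $G'_m$ have a component inside $j(P^*)$. Thus $j(P^*)$ embeds in $P'/t^b$ for some bounded $b$. By~(T3), it belongs to a computable finite list of submanifolds of $P'$, up to isotopy and translation. By~(T2), the map $j|P_{[-k,k]}$ also belongs to such a list.

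Compact pieces are sent onto compact pieces. By the choice of $k$, it follows that the components of $j(F_0)$ lie at bounded distance from one another. It remains to consider the restriction of $j$ to a torus of $F_0$, whose image we may suppose known. If this torus borders a hyperbolic piece, there are finitely many possibilities, by~(T2) or by the previous paragraph. Otherwise it borders two Seifert pieces, and $j$ respects two distinct slopes on it. This again leaves finitely many possibilities.
\end{proof}

\section{Periodic meridians}\label{sec:mer}

\subsection{Existence}

\begin{lem}\label{lem:short}
Let $U:S\to F$ be windowless. There is a finite set of essential curves in $S$ with the following property. Whenever $F$ is compressible in $ZU$, we have $ZU=Z'H_\gamma U$ for some filling $Z'$ and some curve $\gamma$ in the set.
\end{lem}

\begin{proof}
\emph{Step 1: an essential planar surface.} Call a curve of $S\cup F$ \bydef{good} if it is trivial in $S\cup F$, or lies in $S$ and is null-homotopic in $Z$. Otherwise call it \bydef{bad}. Make a compressing disk for $F$ transverse to $S$, and take an innermost bad curve on it. The region just inside this curve cannot lie in $Z$, since its other boundary curves are good. So $U$ contains a connected planar surface $Q$, with boundary in $S\cup F$, which has exactly one bad boundary curve. Choose $Q$ with the least number $n$ of boundary curves.

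Since $S\cup F$ is incompressible, $n\ge2$. By minimality, $Q$ is incompressible and has no trivial boundary curve. It is not an annulus parallel into $S\cup F$, since one of its curves is good and another is bad. It is also boundary-incompressible. Indeed, a boundary compression joining two different curves would lower $n$ and leave one bad curve. A boundary compression joining a curve $x$ to itself splits $x$ into $x_1,x_2$, and $Q$ into surfaces $Q_1,Q_2$ with fewer than $n$ boundary curves. If $x$ is bad, then so is some $x_i$, and $Q_i$ contradicts minimality. Suppose that $x$ is good and that the bad curve lies in $Q_1$. If $x_1$ is good, then $Q_1$ contradicts minimality. Otherwise $x_2$ is bad too, and $Q_2$ does.

Thus $Q$ is essential, and $n-1$ of its boundary curves are essential meridians of $Z$.

\emph{Step 2: shortening.} Fix a metric on $U$. Constants in $O(\cdot)$ depend on $U$ only. We look for a homeomorphism $g$ of $U$, equal to the identity on $\bord U\setminus S$, such that $g(\bord Q\cap S)$ has length $O(n)$ up to isotopy.

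Put $Q$ in minimal position with the JSJ system of $(U,S\cup F)$. We may assume that $Q$ is not parallel to a JSJ annulus or a vertical annulus. Double everything along $S\cup F$. The double of $Q$ meets the doubled pieces in essential surfaces, of total Euler characteristic $4-2n$. In a hyperbolic piece, none of their components is an annulus. The same holds for horizontal components in a Seifert piece which is not an $I$-bundle piece. The only exception is an interior twisted $I$-bundle over the Klein bottle, where $Q$ is vertical for one of the two fibrations, and we regard it as vertical. It follows that the horizontal parts of $Q$ in Seifert pieces have degree $O(n)$. Each JSJ annulus borders a piece which is not an $I$-bundle, so $Q$ meets the JSJ annuli in $O(n)$ spanning arcs.

A loop which is homotopic into both ends is homotopic into $\bord F$, hence off $Q$. So $Q$ has no spanning arc on a JSJ annulus joining $S$ to $F$, and is vertical in each Seifert piece meeting both ends. An $I$-bundle meeting both ends has cyclic fundamental group. In all these pieces $\bord Q\cap S$ already has length $O(n)$. Seifert pieces and $I$-bundles missing $S$ can be ignored. To each remaining piece $\Pi$ we apply a homeomorphism, as follows.

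Suppose that $\Pi$ is hyperbolic. Homotope $Q\cap\Pi$ to a pleated surface with geodesic boundary; its area is $O(n)$. Essential arcs of this surface are essential in $\Pi$. Hence, outside the cusps, its boundary geodesics have disjoint collars of uniform width, and their total length there is $O(n)$. The area in the cusps gives the same bound for the horocyclic boundary (cf.~\cite{hwz,lackenby}). So after an isotopy, $Q\cap\bord\Pi$ has length $O(n)$.

Suppose that $\Pi$ is an $I$-bundle with its horizontal boundary in $S$. The components of $Q\cap\Pi$ meeting $S$ are vertical, and lie over $O(n)$ disjoint arcs and curves of the base. Up to parallel copies, there are finitely many such systems modulo homeomorphisms of the base which fix its boundary. So one of these homeomorphisms makes their total length $O(n)$.

Suppose that $\Pi$ is Seifert, and meets $S$ but not $F$. If $Q$ is vertical there, we do nothing. Otherwise it has degree $d=O(n)$. In fixed coordinates (section, fiber), it meets the boundary tori of $\Pi$ in classes $(d,e_i)$, and $\sum e_i$ is a fixed multiple of $d$. On a JSJ torus we have $e_i=O(n)$. For either the other side is hyperbolic, or it is Seifert with a different fiber, which $Q$ meets $O(n)$ times. A twist along a vertical annulus of $\Pi$ with boundary in $S$ adds $d$ to one $e_i$ and subtracts it from another. So we can arrange $|e_i|\le d$ on all but one of the tori meeting $S$, and then $e_i=O(n)$ on the last. After straightening, $Q\cap\bord\Pi$ has length $O(n)$.

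Finally, extend these maps over product neighborhoods of the JSJ system. Let $A$ be a JSJ annulus with boundary in $S$, carrying $m>0$ spanning arcs. Then $Q\cap(A\times I)$ consists of $m$ meridian disks of this solid torus, which meet $A\times\bord I$ in arcs of total length $O(n)$. So their total windings along the two annuli $\bord A\times I$ have sum $O(n)$. Twisting along $A$ makes one winding at most $m$, and the other is then $O(n)$. This produces $g$.

\emph{Step 3.} Since $n-1\ge n/2$, some essential meridian of $Z$ is sent by $\psi=g|S$ to a curve $\gamma$ of length $O(1)$. There are finitely many such curves up to isotopy. We have $U=\psi U$, and $\gamma$ is a meridian of $Z\psi$. So $Z'=Z\psi K_\gamma$ has the required property.
\end{proof}

\begin{theo}\label{thm:periodic}
Let $Y$ be a windowless cobordism from $F$ to itself. There exists $q$ with the following property. If $F$ is compressible in $XY^q$, then there are $u,p\ge1$, a filling $Z$ and cobordisms $B,W$ such that
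$$XY^u=ZB,\qquad BY^p=WB,$$
and $F$ is compressible in $B$. In particular, some essential curve of $F$ is a meridian of $XY^{u+pn}$ for every $n\geq0$.
\end{theo}

\begin{proof}
Note that if $F$ is incompressible in $XY^n$, then it is incompressible in $XY^{n+1}$. Call a cobordism $B:S\to F$ \bydef{persistent} if $F$ is compressible in $BY^n$ for all $n\ge0$. We claim that for every cobordism $B:S\to F$ there are $q$ and a finite set $\calB$ of persistent cobordisms such that, if $F$ is compressible in $ZBY^q$, then $ZBY^q=Z'B'$ for some $Z'$ and some $B'\in\calB$. If this holds for $q$, it holds for any larger number, after multiplying the members of $\calB$ by a power of $Y$.

We argue by induction on the complexity of $S$. If $B$ is persistent, there is nothing to prove. Otherwise, choose $n$ such that $F$ is incompressible in $BY^{n-1}$, and set $U=BY^n$. If $S$ is compressible in $U$, then $U=K_\gamma U'$ with $\gamma$ essential, and we apply the induction hypothesis to $U'$. If $S$ is incompressible, then $\hat U$ is windowless, because a subgroup conjugate into both ends of $U$ is conjugate into both ends of the last copy of $Y$. We then apply the induction hypothesis to the finitely many cobordisms $H_\gamma U$ given by Lemma~\ref{lem:short}. This proves the claim.

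Let $q,\calB$ be given by the claim for the identity cobordism. Then $XY^q=Z_0B_0$ with $B_0\in\calB$. Since $B_0$ is persistent, the claim applies with $B_0$ in the role of $Z$, and gives $B_0Y^q=W_1B_1$ with $B_1\in\calB$. Continue in this way. As $\calB$ is finite, $B_i=B_j$ for some $i<j$, and we take $B=B_i$.
\end{proof}

\subsection{Reduction of a system}

A \bydef{system} on $F$ is a finite family of self-cobordisms $Y_1,\dots,Y_k$ with disjoint supports, called its \bydef{generators}. Scalars are allowed, with empty support. For $s\in\nn^k$ we write $Y^s=Y_1^{s_1}\cdots Y_k^{s_k}$. Inequalities between exponents are meant coordinatewise. Consider the following moves on a system together with a filling $X$.
\begin{itemize}
\item[(M1)] Replace $X$ by $XY^u$, or replace a generator by a power.
\item[(M2)] If $Y_i=UV$, replace $Y_i$ by $VU$ and $X$ by $XU$.
\item[(M3)] If $Y_i$ is a product of cobordisms with disjoint supports, replace it by its factors.
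\item[(M4)] Suppose that $X=ZB$ and $BY_i=WB$, where $B$ ends on the support of $Y_i$ and has an essential meridian $\gamma$ there. Replace $Y_i$ by $H_\gamma Y_iK_\gamma$ and $X$ by $XK_\gamma$.
\end{itemize}
By~\eqref{eq:shift}, the first two moves allow any change of section. In~(M4), $\gamma$ is a meridian of every $XY^s$. So, marking the new data with a plus sign,
\begin{equation}\label{eq:compress}
XY^s=X^+(Y^+)^sH_\gamma\qquad\text{for all }s.
\end{equation}

A system is \bydef{reduced} for $X$ if each generator is a scalar, a mapping class, or an elementary cobordism whose support is incompressible in $X$. These supports are then incompressible in every $XY^s$.

\begin{prop}\label{prop:reduce}
Given a system and a filling, one can find a finite sequence of moves after which the system is reduced.
\end{prop}

\begin{proof}
Sequences of moves can be enumerated and checked by~(T1), so it is enough to prove that one exists. Call a generator \bydef{settled} if it is a scalar, a mapping class, or an elementary cobordism whose support is incompressible in $XY^s$ for all large $s$. If all generators are settled, we conclude by~(M1).

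A support which is incompressible in $VU$, with $U$ supported elsewhere, is incompressible in $V$. From this and~\eqref{eq:compress}, a settled generator stays settled under moves on the others. It therefore suffices to replace one unsettled generator by settled ones and by finitely many generators whose supports have smaller complexity.

Let $F_1$ be its support. Put it in the form of Proposition~\ref{prop:standard}, and let $N$ be the irreducible closure used there. Surgery on $F_1$ gives an incompressible section $F^*$ of $N$, without spheres, of no greater complexity.

\paragraph{Case 1} A boundary curve $\gamma$ of the support of an elementary factor is a meridian of some $XY^s$. The generator is a product near $\gamma$, so after~(M1) we can apply~(M4) with $B=H_\gamma$. The new closure is obtained by cutting $N$ along the incompressible long torus $\gamma\times S^1$ and gluing in two solid tori with meridian $\gamma$. The surface $F^*$ meets this torus in trivial curves and copies of $\gamma$, with at least one of the latter. Capping them off gives a section of smaller complexity, and we pass to that section.

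\paragraph{Case 2} There is no such curve. Apply~(M3). Bundles and particles are supported on annuli, so they are settled. Let $Y_1$ be an unsettled rigid factor, with core $L$.

We first find a section for $Y_1$ whose pair ($\chi_-$, number of tori) is at most that of $F^*$. Put $F^*$ in minimal position with the JSJ tori of $N$. Join oppositely oriented boundary curves of $F^*\cap L$ by annuli along $\bord L$, until we have a section of $L$ missing the short boundary tori. This does not raise $\chi_-$. It creates a torus only if $F^*\cap L$ has an annulus component. Such an annulus ends in a Seifert piece of $L$, on a short boundary torus, with a slope different from the fiber of the adjacent flexible piece. Then $F^*$ is horizontal in that flexible piece, so $\chi_-$ has strictly dropped. Compress this section of $L$ as far as possible, and add the vertical annuli.

Pass to this section and to a windowless power, still called $Y_1$, and let $q$ be as in Theorem~\ref{thm:periodic}. Both sections are incompressible, so the support is still compressible in $XY^s$ for some $s$ with $s_1\geq q$. Apply the theorem to the filling $XY^sY_1^{-q}$, where the notation means that $s_1$ is lowered by $q$. After~(M1), it allows a move~(M4). The curve $\gamma$ is not peripheral, by the assumption of this case. So the move lowers the pair ($\chi_-$, number of tori), and the new support has smaller complexity than $F_1$. We treat the other unsettled rigid factors in the same way.
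\end{proof}

We shall need to apply the same moves to two different fillings. The next lemma says when this becomes legitimate for the second one.

\begin{lem}\label{lem:threshold}
Given a system on $F$ and a filling $X$, one can compute $u$ such that any curve which is a meridian of $XY^s$ for all large $s$ is a meridian of $XY^s$ for all $s\ge u$.
\end{lem}

\begin{proof}
Reduce the system. Let $Z$ be the final filling, $W_j$ the elementary generators, and $S_j\subset S$ their supports. Undoing the moves one by one, we compute exponents $u$, $d>0$ and $w>0$, a mapping class $\phi$ supported off the $S_j$, and a cobordism $B$, such that up to scalars
$$XY^{u+nd}=ZW^{nw}\phi^nB\qquad\text{for all }n\geq0.$$
Let $\Omega_n$ be the union of the cobordisms $W_j^{nw_j}$. By Lemma~\ref{lem:windowless}(ii), it has incompressible boundary when $n$ is large.

We claim that $\Omega_n$ is then $\pi_1$-injective in $ZW^{nw}\phi^nBY^v$ for every $v$. The corresponding statement for the reduced system is clear, and we check that it survives when a move is undone. For (M1), (M2) and (M3), each manifold to be considered is a left factor of one considered before. For~(M4), we must delete factors $K_\gamma H_\gamma$ from a product. Delete them from left to right. At each step $\gamma$ bounds a disk in the part of the product to its left. This disk can be chosen to miss $\Omega_n$, since $\bord\Omega_n$ is $\pi_1$-injective there. So the deletion removes a summand $S^1\times S^2$ located away from $\Omega_n$. This proves the claim.

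Now let $\delta$ be a meridian of $XY^s$ for all large $s$, and fix $v$. Let $V_n$ be obtained by gluing $Z$ to $BY^v$ by $\phi^n$ along $S\setminus\bigcup S_j$ only. For large $n$, the claim shows that $\delta$ bounds a disk missing $\Omega_n$, so $\delta$ is trivial in $\pi_1V_n$. For a given finite group, some power of $\phi$ acts trivially on the homomorphisms into it from the fundamental group of each component of the gluing surface. Hence, if $n$ is sufficiently divisible, every homomorphism from $\pi_1V_0$ to this group defines one from $\pi_1V_n$, with the same value on $\delta$. So $\delta$ dies in every finite quotient of $\pi_1V_0$. By residual finiteness~\cite{hempel} and Dehn's Lemma, $\delta$ is a meridian of $ZBY^v$, hence of $XY^{u+v}$.
\end{proof}

\section{The orbit problem}\label{sec:orbit}

For a system $Y_1,\dots,Y_k$ on $F$ and two fillings $X,X'$, set
$$\Lambda(X,X')=\{s-s' \mid XY^s=X'Y^{s'}\}\subset\zz^k.$$
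If $(s,s')$, $(u,u')$ and $(v,v')$ are solutions, so is $(s+u'+v,\,s'+u+v')$. Hence $\Lambda(X,X')$ is empty or a coset of a subgroup. To \bydef{compute} it means to decide whether it is empty, and otherwise to find an element of it and generators of the subgroup.

\begin{theo}\label{thm:orbit}
The set $\Lambda(X,X')$ can be computed.
\end{theo}

\subsection{Mapping classes}

Here $\phi_1,\dots,\phi_l$ are commuting mapping classes, and $a\in\zz^l$. We may always pass to a subgroup of finite index in $\zz^l$ and treat its cosets separately. In particular, we assume that the $\phi_i$ preserve the components of the surface.

\begin{lem}\label{lem:nilp}
One can compute the set of $a$ such that $\phi^a$ carries one given object to another, for the following objects:
\begin{enumerate}
\item compression bodies on the surface, and in particular simple closed curves;
\item isotopy classes of homeomorphisms $\iota:F_1\to F_2$ between two components, possibly equal, under conjugation.
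\end{enumerate}
\end{lem}

\begin{proof}
In case~(i), let $\pi$ be the fundamental group of a component and $H$ the kernel of the map to the compression body. A simple closed curve is determined by the compression body it defines. In case~(ii), let $\pi=\pi_1F_1\times\pi_1F_2$ and let $H$ be the graph of $\iota_*$. In both cases the object is determined by the conjugacy class of $H$, and equality of objects is decidable. Let $\Lambda$ be the set we want, and $\Delta\subset\zz^l$ the stabilizer of the first object.

Let $\pi_c$ be the quotient of $\pi$ by the $c$-th term of its lower central series. The pairs $(a,\theta)$, where $\theta\in\operatorname{Aut}\pi_c$ represents $\phi^a$, form a polycyclic group. So does its semidirect product with $\pi_c$. In a polycyclic group, conjugacy of subgroups is decidable and normalizers are computable~\cite{bcrs}. So we can compute the analogues $\Lambda_c\supset\Lambda$ and $\Delta_c\supset\Delta$ for the images of our subgroups in $\pi_c$.

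We claim that $\Delta$ has finite index in $\Delta_c$ for large $c$. The groups $\Delta_c$ decrease, so their rank is constant from some $c_0$ on. Let $a\in\Delta_{c_0}$ act trivially on $H_1(\pi;\zz/3)$. For every $c$, some multiple of $a$ lies in $\Delta_c$. The eigenvalues of $\phi^a$ on $H_1(\pi)$ generate a torsion-free group. Hence a representative of $\phi^a$ generates a group of automorphisms of the Malcev Lie algebra of $\pi_c$ whose Zariski closure is connected. It follows that $\phi^a$ itself preserves the Lie subalgebra of $H$ up to inner automorphisms, for every $c$.

In case~(i), $\pi/H$ is a free product of free groups and orientable surface groups, hence residually torsion-free nilpotent. So $\phi^a$ preserves $H$. In case~(ii), the mapping class $\iota^{-1}\phi^{-a}\iota\phi^a$ is inner on every Malcev Lie algebra of $\pi_1F_1$. By the argument just given, it fixes every simple closed curve. It also acts trivially on homology, so it is trivial. In both cases $a\in\Delta$, and the claim follows.

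Now search for $c$ and $m\geq1$ such that $m\Delta_c\subset\Delta$. Then test one element in each of the finitely many cosets of $m\Delta_c$ contained in $\Lambda_c$.
\end{proof}

\begin{prop}\label{prop:mcg}
For any fillings $V,V'$ of $F$, one can compute the set of $a$ such that $V\phi^a=V'$.
\end{prop}

\begin{proof}
We may assume that $V$ and $V'$ are irreducible. By Lemma~\ref{lem:nilp}(i), we can restrict to a coset, and so assume that $F$ has the same characteristic compression body in $V$ and $V'$, preserved by the $\phi_i$. They induce commuting mapping classes of its inner boundary. Removing it, we may assume that $F$ is incompressible.

Let $V_0\subset V$ be the complement of the characteristic compression body of the free boundary. Ignore its ball components, and take its JSJ system relative to the complement in $\bord V_0$ of a neighborhood of $\bord F$. This equips $F$ with the following data:
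\begin{itemize}
\item a multicurve $\mu$, made of the boundaries of the JSJ annuli and of a fiber on each torus of $F$ lying in a Seifert piece;
\item the parts of $F$ lying in hyperbolic pieces, on each of which we choose a filling family of curves;
\item an involution of the horizontal boundary of each $I$-bundle which has all its horizontal boundary in $F$.
\end{itemize}
By~(T2), the images of these data under homeomorphisms $V\to V'$ preserving $F$ lie in a computable finite set. By Lemma~\ref{lem:nilp}, all solutions therefore lie in finitely many computable cosets of a subgroup $\Delta$ which preserves the data. Passing to finite index, we may assume that $\Delta$ fixes each curve of $\mu$ with its orientation and acts trivially on the hyperbolic parts.

For $a\in\Delta$, the restriction of $\phi^a$ to the part of $F$ in any $I$-bundle extends to a homeomorphism of $V_0$ supported in that $I$-bundle. This extends in turn over the free compression body. Hence $V\phi^a=V\tau(a)$ for some product $\tau(a)$ of Dehn twists about $\mu$. These twists commute with $\Delta$, so we can choose $\tau$ on a basis and extend it to a homomorphism. We are reduced to computing, for a filling $V''$, the set of multitwists $\tau$ about $\mu$ with $V\tau=V''$.

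This set is nonempty if and only if $V$ and $V''$ are equal as fillings of the complement of a neighborhood of $\mu$. That is decidable, and a search then finds an element. It remains to compute the stabilizer of $V$, and it is enough to find a subgroup of finite index in it. Let $h$ be a homeomorphism of $V_0$ which is a multitwist about $\mu$ on $F$. Take a power of $h$, and correct it on the $I$-bundles which miss $F$. It becomes a multitwist on all of $\bord V_0$, about a fixed multicurve made of JSJ curves, fibers and $\bord F$. By McCullough's theorem~\cite{mccullough}, a multitwist which extends over a compact orientable 3-manifold is the boundary of a product of twists along disks and annuli bounded by its curves. There are finitely many candidates for the boundary of one such twist, and we test them by~(T1). Those which extend generate the required subgroup.
\end{proof}

\subsection{Incompressible supports}

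\begin{prop}\label{prop:incomp}
Theorem~\ref{thm:orbit} holds if the system is reduced for both fillings.
\end{prop}

\begin{proof}
Denote the fillings by $Z,Z'$, the elementary generators by $W_1,\dots,W_k$, and the mapping classes by $\phi_1,\dots,\phi_l$. Gluing the $W_j$ creates no essential sphere and no closed component. So the problem splits into a linear equation in $\pp$ and an equation between irreducible manifolds, and we may forget the scalars. A \bydef{solution} is a triple $x=(s,s',a)$ with $ZW^s\phi^a=Z'W^{s'}$. We must compute the coset of all vectors $(s-s',a)$.

Let $T\subset\bord(ZW^s)$ be a regular neighborhood of the vertical annuli of the $W_j^{s_j}$ and of the annular components of their supports. It is a union of incompressible annuli. We add the Dehn twists about these annuli to the list of the $\phi_i$. At the end we intersect with the subgroup where their exponents vanish.

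Let $\Phi$ be the union of a collar of $T$ and of those components of the characteristic pair of $(ZW^s,T)$ which meet $T$. It is Seifert fibered, with $T$ saturated. Let $C$ be the closure of its complement. No essential annulus of $C$ has its boundary in the frontier annuli of $\Phi$. Define $\Phi',C'$ likewise. A solution is realized by a homeomorphism $h$ which sends $\Phi$ to $\Phi'$, fibers to fibers, and the JSJ tori of $C$ to those of $C'$.

To describe $\Phi$, cut $ZW^s$ along the annular supports and along the incompressible tori which bound or decompose the copies of the cores. We get Seifert manifolds, compact hyperbolic pieces, and the union of $Z$ with slabs of hyperbolic strips. Lemma~\ref{lem:depth}(ii) applies to these slabs. Hence there is a computable $c_0$ such that, when all exponents are at least $c_0$, the decomposition is obtained from the one where they all equal $c_0$ by inserting copies of the $W_j$. In an inserted copy, $\Phi$ consists of the flexible parts, singular fibers included, and of collars of the sides. There $C$ consists of the remaining cores and slabs of strips, with their own JSJ tori. From now on all exponents are at least $c_0$.

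\begin{slem}\label{slem:pump}
One can compute $c_1$ with the following property. If a solution $x$ has a coordinate of $(s,s')$ larger than $c_1$, then there are vectors $v_1,v_2$, whose $(s,s')$-parts are nonnegative and nonzero, such that $x-v_1$, $x-v_2$ and $x-v_1-v_2$ are solutions.
\end{slem}

\begin{proof}
We shall delete inserted copies on both sides. Two discrepancies may arise: a hole of $\Phi'$ may be filled along a nonstandard slope meeting the fiber once, and a frontier annulus may be reglued with a twist. Twisting along a vertical annulus of $\Phi'$ converts either into a Dehn twist about $T$. These corrections only affect $a$, and they add up when two disjoint deletions are performed. So it suffices to find two disjoint deletions. By symmetry, assume that $s_1$ is very large.

\paragraph{Case 1} $W_1$ is a particle. If its core is not a solid torus, its inserted copies are components of $C$. All but boundedly many components of $C'$ are cores of inserted particles. So $h$ sends two inserted cores to inserted cores. We delete one by removing it and its image, filling the holes of $\Phi$ in the standard way, and filling those of $\Phi'$ along the image slopes. If the core is a solid torus, we do the same with singular fibers.

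\paragraph{Case 2} $W_1$ is a bundle. Then the base of some component of $\Phi$ has very large genus. So does the base of its image, which therefore contains many inserted copies of a bundle $W_j$. Delete bounded numbers of copies of $W_1$ and $W_j$, with the same total Euler characteristic of the bases. Some copies remain, so orientability of the bases is unchanged. By the classification of Seifert manifolds, $h|\bord\Phi$ still extends, after a twist correcting the Euler number. We can do this twice.

\paragraph{Case 3} $W_1$ is rigid, with strip $R$. In each long inserted slab of $C'$, choose two surfaces $G'_m$, one at a fixed large distance from each end. Let $\Sigma'$ be the union of all of them. It cuts $C'$ into parts of inserted slabs and a bounded remainder. Apply Lemma~\ref{lem:two} in the components of $C'$ cut along its JSJ tori. After an isotopy, $\Sigma'$ meets boundedly many of the $h(G_n)$. It also has boundedly many components. So the image of some long slab of $R$ lies in one component of $C'\setminus\Sigma'$. By Haken finiteness this is not in the bounded remainder. Thus $h$ embeds a long slab of $R$ faithfully in an inserted slab of a strip $R'$.

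Distant surfaces $F_n$ have no isotopic components. So, by Proposition~\ref{prop:rigid} and the pigeonhole principle, there are $n_1<n_2<n_3$ and $e\in\calL$ such that, after an isotopy,
$$h\circ t^{n_i}|F_0=t^{q_i}\circ e\qquad(i=1,2,3),$$
with the $q_i$ far apart and far from the ends of the inserted slab. The compact submanifold $h(R_{[n_1,n_2]})$ has frontier $t^{q_1}e(F_0)\cup t^{q_2}e(F_0)$, and one of its components meets both surfaces. Hence $e(F_0)$ separates the ends of $R'$, and $h(R_{[n_1,n_2]})$ is a fundamental domain for $t^{q_2-q_1}$.

Cut out $R_{[n_1,n_2]}$ and its image, and reglue on both sides by the translations. This is compatible with $h$. It shortens the two slabs by $n_2-n_1$ and $|q_2-q_1|$ levels. The holes of $\Phi$ and $\Phi'$ to which the deleted boundary tori were attached are filled as in Case~1. This is the first deletion, and $R_{[n_2,n_3]}$ gives the second.
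\end{proof}

We have $x=(x-v_1)+(x-v_2)-(x-v_1-v_2)$. By induction on the sum of the coordinates of $(s,s')$, our coset is the smallest one containing the vectors of the solutions with $(s,s')$ between $c_0$ and $c_1$. For each such $(s,s')$, these are computed by Proposition~\ref{prop:mcg}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Find a sequence of moves reducing the system for $X$. We argue by induction on its length.

Suppose that the system is already reduced for $X$. As in the proof of Proposition~\ref{prop:reduce}, one of two things happens. Either it is reduced for some $X'Y^u$, or a move~(M4) on an elementary generator is possible for $X'$ after moves~(M1). Search for both. In the first case apply Proposition~\ref{prop:incomp}. In the second, a support is compressible in $X'Y^s$ for arbitrarily large $s$, so $\Lambda(X,X')=\emptyset$.

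Now consider the first move. Replacing $X$ by $XY^u$ translates $\Lambda$. If $Y_i$ is replaced by $Y_i^p$, we solve the new problem for each of the fillings $X',X'Y_i,\dots,X'Y_i^{p-1}$. Move~(M2), applied to both fillings, does not change $\Lambda$. After~(M3), the old set $\Lambda$ is the preimage of the new one under a diagonal map.

For~(M4), first replace $X'$ by $X'Y^u$, with $u$ given by Lemma~\ref{lem:threshold}. Then compute $\Lambda^+=\Lambda(XK_\gamma,X'K_\gamma)$ for the new system. If $\Lambda\ne\emptyset$, then $\gamma$ is a meridian of $X'Y^s$ for all large $s$, hence for all $s$. So~\eqref{eq:compress} holds for both fillings, and $\Lambda=\Lambda^+$, with the same solutions $(s,s')$. Thus if $\Lambda^+$ is empty, so is $\Lambda$. Otherwise we find one solution of the new problem and test it in the old one. If it passes, then $\Lambda=\Lambda^+$. If not, $\Lambda=\emptyset$.
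\end{proof}

\section{The homeomorphism problem}\label{sec:homeo}

Let $M,M'\in\calC$. We orient them and look for an orientation-preserving homeomorphism; it suffices to do this for both orientations of $M'$. After doubling the period, the gluing maps are compatible with the orientations. Objects attached to $M'$ carry a prime.

\subsection{Connected sums}

Consider the closure of the cobordism defining $M$. After passing to a power, $\xi$ is zero or primitive on each irreducible summand. Let $N_1,\dots,N_r$ be those where it is nonzero. If $r\ge1$, then by sliding handles we can write the closure as $N_1\#\cdots\#N_r\#N_0$ with $\xi=0$ on $N_0$. If $r=0$, we can write it as $(S^1\times S^2)\#N_0$ with $\xi=0$ on $N_0$. Let $\calP$ be the set of prime summands of $N_0$, together with $\sigma$ if $r\ge2$.

Suppose that $r\geq1$. Let $N=N_1\sqcup\dots\sqcup N_r$, and choose a section $F$ of $N$ as in Proposition~\ref{prop:standard}. It gives a cobordism $Y=\phi Y_1\cdots Y_k$. Set $E=YYY\cdots$. We obtain a presentation
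$$M=X\bar Y\bar Y\bar Y\cdots,\qquad \bar Y=pY,$$
where $X$ is connected and $p$ is a product of positive powers of all the members of $\calP$.

The manifold $XE$ has $r$ ends. We recover $M$ from it by joining one end to each of the others by an infinite sequence of tubes $S^2\times I$, and summing with infinitely many copies of $N_0$. Two locally finite sequences of balls converging to the same end are equivalent under a homeomorphism. Using this and locally finite slides across the tubes, we see that $M$ depends only on $XE$ and $\calP$. Moreover, $M$ is unchanged by a connected sum with a member of $\calP$.

Let $\Gamma$ be the group of homeomorphisms of $F$ which fix the supports of $Y_1,\dots,Y_k$ pointwise. For $s\in\nn^k$, we keep the notation $Y^s=Y_1^{s_1}\cdots Y_k^{s_k}$. If $g_n\in\Gamma$ and every coordinate of $\sum s_n$ is infinite, then
\begin{equation}\label{eq:absorb}
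Y^{s_1}g_1Y^{s_2}g_2\cdots\cong E\quad\text{relative to }F.
\end{equation}
Indeed, both sides are obtained from $F\times[0,\infty)$ by replacing the part over the support of each $Y_i$ by $Y_iY_iY_i\cdots$.

For fillings of $F$, or cobordisms ending on $F$, write $U\sim V$ if $UY^sg=VY^{s'}$ for some $s,s'$ and some $g\in\Gamma$. This is the orbit problem in which the complement of the supports in $F$ is declared free. So $\sim$ is decidable by Theorem~\ref{thm:orbit}.

\begin{defi}
A cobordism $U:F'\to F$ is a \bydef{bridge} if $UE\cong E'$ relative to $F'$.
\end{defi}

By~\eqref{eq:absorb}, an irreducible cobordism equivalent to a bridge is a bridge.

\begin{lem}\label{lem:sums}
Suppose that $r,r'\geq1$. Then $M\cong M'$ if and only if $\calP=\calP'$ and $pX\sim X'U$ for some bridge $U$ and some scalar $p$ in the subgroup generated by $\calP$.
\end{lem}

\begin{proof}
Suppose that the condition holds. For large exponents it is an equality between connected manifolds. So $XE$ and $X'E'$ become homeomorphic after connected sums with finitely many members of $\calP$, and $M\cong M'$.

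Conversely, identify $M$ with $M'$ and interleave the two exhaustions. We get cobordisms $U_0,U_1,\dots$, without closed components, such that $X'\bar Y'^mU_1=X\bar Y^n$ and the products $U_iU_{i+1}$ are alternately positive powers of $\bar Y$ and of $\bar Y'$. For $i\ge1$ both ends of $U_i$ are incompressible, so $\hat U_i\hat U_{i+1}$ is irreducible. Its components with boundary form a power of $Y$ or $Y'$, so each of them meets both ends. Hence every component of $\hat U_i$ which meets the incoming end meets the outgoing one. It follows that $\hat U_i\hat U_{i+1}$ has no closed component.

Therefore $\hat U_1\hat U_2\hat U_3\cdots$ is both $E'$ and $\hat U_1E$, and $U=Y'^m\hat U_1$ is a bridge. Moreover, the scalars $p(U_i)$ have nonnegative exponents, and $p(U_i)p(U_{i+1})$ is alternately a positive power of $p(\bar Y')$ and of $p(\bar Y)$. So $\calP=\calP'$, and $p(U_1)$ is a product of members of $\calP$.
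\end{proof}

We have $r=0$ if and only if $M$ is exhausted by compact submanifolds bounded by spheres. In that case $M$ is the sum along a ray of a closed manifold $X$ and of copies of $N_0$. The same proof, with the spheres capped off, shows that two such manifolds are homeomorphic if and only if $\calP=\calP'$ and $X,X'$ have the same summands outside $\calP$, with multiplicities. This is decidable, so from now on $r,r'\ge1$.

\subsection{There are finitely many bridges}

Let $\tilde N\supset E$ be the infinite cyclic cover of $N$, with levels $F_n$ and slabs $Y_{[a,b]}$. Let $\calA$ be the preimage of the JSJ tori of $N$, omitting those with fibered pieces on both sides. It consists of tori and open annuli. The pieces of $\tilde N$ cut along $\calA$ are compact pieces, hyperbolic strips, covers of flexible pieces, which we still call flexible, and products of a surface with $\rr$, which we call \bydef{windows}.

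\begin{lem}\label{lem:respect}
Let $U$ be a bridge, and identify $E'$ with $UE$. Fix a large number $l$. For all large $m$, the inclusion $j:Y'_{[m-l,m+l]}\to\tilde N$ can be isotoped so that $j^{-1}(\calA)=\calA'\cap Y'_{[m-l,m+l]}$. It then matches the windows, the flexible pieces and the strips of $\tilde N'$ bijectively with those of $\tilde N$. It preserves the fibers of flexible pieces, and is faithful on strips.
\end{lem}

\begin{proof}
Put $\Omega_0=Y'_{[m-l,m+l]}$. Choose a slab $Y_{[a,b]}\subset E$ containing $\Omega_0$ far inside it, and then a slab $\Omega$ of $E'$, lying in $E$, which contains $Y_{[a,b]}$ far inside it. This is possible when $m$ is large. The surface $\bord\Omega$ is incompressible in $\tilde N$.

We compute the JSJ system of $(\Omega,\bord\Omega)$ from $\calA$. Put $\bord\Omega$ in minimal position with $\calA$, away from $Y_{[a,b]}$. Cut $\Omega$ along $\calA$, decompose each part further, and remove superfluous annuli and tori. The parts in Seifert pieces are Seifert, and those in windows are $I$-bundles. By Lemma~\ref{lem:depth}(ii) and the remark following it, each hyperbolic strip meets $Y_{[a,b]}$ in a single hyperbolic JSJ piece, up to collars. Pieces of $\tilde N$ meeting $Y_{[a,b]}$ are not merged with one another, since they could not be merged in $N$.

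So the JSJ system agrees with $\calA$ on $Y_{[a,b]}$, except that some annuli may be repeated, the copies being separated by solid torus pieces. The other JSJ pieces joining the two ends of $\Omega$ correspond bijectively to the noncompact pieces of $\tilde N$. They are $I$-bundles for windows, Seifert for flexible pieces, and hyperbolic for hyperbolic strips.

The same computation with $\calA'$ gives a JSJ system which agrees with $\calA'$ on $\Omega_0$, in the same sense. By uniqueness, an isotopy of $\Omega$ carries the second system to the first, respecting Seifert fibrations. By~(T4), a further isotopy preserving this system brings $\Omega_0$ back into $Y_{[a,b]}$. Collapsing the repeated annuli gives $j^{-1}(\calA)=\calA'\cap\Omega_0$, together with the bijections for windows and flexible pieces.

By Haken finiteness, the slab of a strip is not sent into a compact core, so it is sent faithfully into a strip. Pieces of $Y_{[a,b]}$ which are joined along tori without crossing a flexible piece are so joined in $\tilde N'$. So distinct strips go to distinct strips. Every strip of $\tilde N$ is reached, since $j(F'_m)$ separates its ends.
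\end{proof}

\begin{prop}\label{prop:finite}
One can compute a finite set $\calV$ of irreducible cobordisms $F'\to F$ with incompressible ends such that every bridge $U$ is equivalent to a member of $\calV$. Moreover $Y'^dU\sim U$ for some $d$ with $1\le d\le|\calV|$.
\end{prop}

\begin{proof}
Identify $E'$ with $UE$. Let $U_m$ be the region between $F'_m$ and $F_n$, for $n$ much larger than $m$. It is a bridge, its equivalence class does not depend on $n$, and
$$U_0\sim U,\qquad U_m\sim Y'U_{m+1}.$$
We show that for large $m$ it is equivalent to a member of a computable finite set.

By Lemma~\ref{lem:respect} and Proposition~\ref{prop:rigid}, the surface $F'_m$ can be placed in $\tilde N$ as follows. In each strip it is a translate of one of finitely many computable parametrized surfaces. In each window it is one fiber surface. It misses the cores of the particles. In each flexible piece it consists of boundedly many vertical annuli and tori. The part of this piece lying in $U_m$ is connected for large $n$, because each flexible piece of $\tilde N'$ meets one copy of $Y'$ in a connected set.

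We simplify $U_m$, leaving the last copy of $Y$ untouched. In each strip, delete all the levels between a bounded neighborhood of $F'_m$ and $F_{n-1}$. Delete the cores of all particles. Fill the resulting holes in the standard way. If a flexible piece contains no bundle, its base is planar. Otherwise, lower the genus of its base by a multiple of the genus added by one copy of its bundle, until it is bounded. Let $V$ be the result, and let $s$ record the numbers of deleted copies.

Then $U_m$ and $VY^s$ are made of the same slabs, cores and windows, joined by connected Seifert manifolds with homeomorphic bases and the same singular fibers. The identification of their boundaries is compatible with orientations of fibers. Indeed, either the fibers of the flexible piece of $\tilde N$ are coherently oriented, invariantly under translation, or its base is already nonorientable in the last copy of $Y$. The Euler numbers can be matched by twists in $\Gamma$. So $U_m\sim V$.

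The cobordism $V$ is made of boundedly many bounded parts. What is not yet bounded consists of the Euler numbers of the flexible parts, the twisting along the annuli of $\calA$, and the parametrization of $F'$ in the windows and flexible parts. All these parts and annuli reach the outgoing end, so these data can be changed at will by elements of $\Gamma$. Hence $V$ is equivalent to a member of a computable finite set $\calV$.

Thus the classes of the $U_m$ form a backward orbit for left multiplication by $Y'$, which eventually stays among the classes represented in $\calV$. Such an orbit is a cycle, and this cycle is represented in $\calV$. It contains the class of $U$.
\end{proof}

\subsection{The algorithm}

Some members of $\calV$ may fail to be bridges, and we have to recognize those which are.

\begin{lem}\label{lem:decide}
One can decide which members of $\calV$ are bridges.
\end{lem}

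\begin{proof}
Exchanging the roles of $M$ and $M'$, we get a set $\calV'$ of cobordisms $F\to F'$ and a relation $\sim'$. Let $d=(|\calV|+|\calV'|)!$. Define a finite directed graph as follows. Its vertices are the $V\in\calV$ with $Y'^dV\sim V$ and the $V'\in\calV'$ with $Y^dV'\sim'V'$. There is an edge $V\to V'$ if $VV'\sim'1$, and an edge $V'\to V$ if $V'V\sim1$. This graph is computable. We claim that $V$ is a bridge if and only if it is the first vertex of an infinite path.

A bridge $V$ is a vertex, by Proposition~\ref{prop:finite}. In $VE\cong E'$, the region between $F_0$ and a distant $F'_m$ is a bridge in the other direction, whose product with $V$ is $Y'^m$. It is equivalent to some $V'\in\calV'$. So there is an edge from $V$ to a bridge, and we can continue forever.

Conversely, let $V_1,V_2,\dots$ be an infinite path with $V_1=V$. Consider the infinite product
$$V_1\,Y^{n_1}\,V_2\,Y'^{n_2}\,V_3\,Y^{n_3}\,V_4\cdots,$$
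where the $n_i$ are rapidly increasing multiples of $d$. We have $V_1Y^{n_1}V_2\sim'V_1V_2\sim'1$. So, if $n_2$ is large enough, $V_1Y^{n_1}V_2Y'^{n_2}=Y'^sg$ with $s>0$ and $g\in\Gamma'$. The same holds for each of the following blocks of four factors. By~\eqref{eq:absorb}, the product is $E'$. Starting the blocks at $V_2$ instead, we see that it is $V_1E$. Hence $V$ is a bridge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case where $r$ or $r'$ is zero was treated above. Otherwise, compute $\calP$ and $\calP'$, and answer no if they differ. Compute $\calV$, and list the bridges in it by Lemma~\ref{lem:decide}. By Lemma~\ref{lem:sums} and Proposition~\ref{prop:finite}, we have $M\cong M'$ if and only if, for one of these bridges $V$, there is a scalar $p$ in the subgroup generated by $\calP$ with $pX\sim X'V$. For each $V$, this is the orbit problem for the system formed by $Y_1,\dots,Y_k$ and the members of $\calP$. It is decided by Theorem~\ref{thm:orbit}.
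\end{proof}

\end{document}
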